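# Linking numbers classify generic singular hyperbolic attractors in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to topological equivalence on their basins, the singular hyperbolic attractors with singularities of $C^1$-generic vector fields on oriented 3-manifolds. The complete invariant is the way the periodic orbits link inside the basin. In particular, in $\mathbb R^3$ the linking numbers of pairs of periodic orbits determine such an attractor, the topology of its basin and the flow on that basin. No template or cross-section is given in advance. The generic condition is explicit and concerns only the unstable separatrices of the singularities.

## 1. Introduction

The geometric Lorenz attractor [ABS, GW] comes with a topological classification. Its flow is determined by two kneading sequences, and Williams [Wi] expressed this invariant through the homotopy classes of the periodic orbits. Morales, Pacifico and Pujals [MPP] showed that it belongs to a much larger class: a robustly transitive set of a three-dimensional flow that contains a singularity is a singular hyperbolic attractor or repeller. Barros, Bonatti and Pacifico [BBP] constructed attractors that reach their singularity from both sides and classified them by itineraries. They also pointed out that no classification is known in general.

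Kneading sequences compare flows that share a cross-section and an alphabet. A general classification needs an invariant defined without these choices, and periodic orbits are the natural candidate. Birman and Williams [BW] studied them as knots. Mindlin, Hou, Solari, Gilmore and Tufillaro [MH] proposed to recognize a strange attractor from their linking numbers. That method fits a template to the data; it does not show that the numbers determine the flow.

The closest rigorous results concern flows without singularities. Christy [Ch] described expanding attractors by branched surfaces. Barthelmé, Frankel and Mann [BFM] proved that, with explicit exceptions, a transitive pseudo-Anosov flow on a given manifold is determined by the free homotopy classes of its periodic orbits. Marty [Ma] studied the linking form of an Anosov flow as an invariant of orbit equivalence. Simon [Si] proved that a modular knot is determined by its linking numbers with the other modular knots.

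We prove that linking is a complete invariant of generic singular hyperbolic attractors. Throughout, an *attractor* is a singular hyperbolic attractor of a $C^1$ vector field on a closed oriented 3-manifold $M$, containing both singular and regular points. Let $B$ be its basin and $\mathcal P$ its set of periodic orbits, oriented by the flow.

Let $\Omega$ be $B$ or $M$. Let $S$ be a rational 2-chain in $\Omega$ whose boundary $z$ is a combination of orbits of $\mathcal P$. The intersection number
$$\ell(\kappa)=S\cdot\kappa$$
is defined for every $\kappa\in\mathcal P$ that does not occur in $z$. We call $\ell$ a *linking function* and write $\partial\ell=z$. If $M=S^3$, then $\ell(\kappa)=\operatorname{lk}(z,\kappa)$.

A bijection $\beta:\mathcal P\to\mathcal P'$ between the periodic orbits of two attractors *preserves linking* in $\Omega,\Omega'$ if, for every $z$, it carries the linking functions with boundary $z$ onto those with boundary $\beta z$. For the basins, this condition does not depend on how they are embedded.

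**Theorem A.** *Every closed oriented 3-manifold has a residual set of $C^1$ vector fields with the following property. Let $\Lambda,\Lambda'$ be attractors of two such vector fields, possibly on different manifolds. The flows on their basins are topologically equivalent by an orientation-preserving homeomorphism if and only if some bijection between their periodic orbits preserves linking in the basins.*

In the sphere, and hence for attractors in $\mathbb R^3$, ordinary linking numbers are enough.

**Theorem B.** *Let $\Lambda,\Lambda'$ be as in Theorem A and lie in $S^3$, or in rational homology spheres. Suppose that a bijection $\beta:\mathcal P\to\mathcal P'$ satisfies*
$$\operatorname{lk}(\beta\kappa,\beta\eta)=\operatorname{lk}(\kappa,\eta)\qquad\text{for all }\kappa\ne\eta .$$
*Then there is a topological equivalence between the basins that sends $\kappa$ to $\beta\kappa$ for all but finitely many $\kappa$.*

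No continuity is assumed of $\beta$, and nothing is assumed about periods or about the number of singularities. The theorems apply to generic vector fields near the Lorenz attractor and near the two-sided attractors of [BBP].

The genericity is used through two explicit conditions (Definition 2.1). Condition (G) says that each unstable separatrix is dense and that no two are asymptotic. Condition (I) says that the separatrices shadow periodic orbits independently of one another.

**Theorem C.** *Let $\Lambda,\Lambda'$ satisfy (G), and let $\beta$ preserve linking, either in the basins or in the ambient manifolds.*

1. *If $\Lambda$ satisfies (I), there is an orientation-preserving topological equivalence $B\to B'$ that sends $\kappa$ to $\beta\kappa$ for all but finitely many $\kappa$.*
2. *Without (I), the linking leaves at most two possibilities: among three attractors that satisfy (G) and are related by such bijections, two have equivalent basins.*

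We do not treat attractors that fail (G), nor attracting sets that are not transitive.

The proof uses three known ideas: Fried's pairs of pants [Fr], Gallai's forcing argument for orders [Ga], and the averaging of orbit maps, as in [Gh]. The main difficulties come from the singularities. They cut unstable manifolds at a dense set of places, so the attractor has neither a local product structure nor the shadowing property.

Section 2 gives the preliminaries and proves that (G) and (I) are generic. Section 3 shows that linking functions count passages through rectangles. Section 4 extends $\beta$ to homoclinic orbits and recovers their order. Section 5 shows that the resulting circle homeomorphism conjugates the holonomies of the stable foliations. Section 6 builds the equivalence and proves the three theorems.

## 2. Preliminaries

### 2.1. Singular hyperbolic attractors

Let $X^t$ be the flow of $X$. A *singular hyperbolic attractor* $\Lambda$ is the maximal invariant set of a trapping region, has a dense forward orbit, and has only hyperbolic singularities. It carries a dominated splitting $E^s\oplus E^{cu}$ in which the line $E^s$ is contracted and area in $E^{cu}$ is expanded. We write $\Lambda_0$ for its set of regular points. We use the following known facts.

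- **(F1)** $E^s$ integrates to an invariant contracted topological foliation with $C^1$ leaves near $\Lambda$, and hence on $B$ [AM]. This is the *strong stable foliation*.
- **(F2)** Each singularity $\sigma$ has real eigenvalues $\lambda_{ss}<\lambda_s<0<\lambda_u$, and $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$. Compact invariant subsets of $\Lambda_0$ are hyperbolic [MPP, CY]. The attractor contains a periodic orbit [BM].
- **(F3)** For each compact $K_0\subset\Lambda_0$ there is $\delta>0$ with the following property. Take a small arc transverse to $X$ and tangent to the center-unstable cone. Any long enough orbit segment in $K_0$ starting at its center carries a subarc onto an arc of radius $\delta$ centered at the endpoint of the segment. This is the usual consequence of hyperbolicity.

Saturating the strong stable foliation by the flow gives a codimension one foliation of $B\setminus\bigcup_\sigma W^{ss}(\sigma)$. The word *leaf* refers to this foliation. A leaf is either the stable manifold of a periodic orbit, with holonomy generated by the expanding return map, or a plane.

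Near $\sigma$, project along the strong stable foliation onto a center-unstable disc. The flow becomes a planar saddle. Its stable branches correspond to the two *halves* of $W^s(\sigma)\setminus W^{ss}(\sigma)$, which are leaves. A half is *free* if it misses $\Lambda$; at least one half is not free. The unstable branches are the *separatrices* of $\sigma$. Orbits that enter near different halves leave on different sides of the leaf of a separatrix.

### 2.2. Conditions on the separatrices

**Definition 2.1.** The attractor satisfies **(G)** if the forward orbit of each separatrix is dense in $\Lambda$ and no two separatrices lie in the same leaf.

It satisfies **(I)** if the following holds for any two distinct separatrices $W_1,W_2$, parametrized by the flow, and any $\lambda_1,\lambda_2\in\mathcal P$. Given $\varepsilon>0$ and $N$, there is $T>N$ such that $d(W_i(t),\lambda_i)<\varepsilon$ for $i=1,2$ and all $t\in[T,NT]$.

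**Proposition 2.2.** *For a residual set of $C^1$ vector fields, every attractor satisfies (G) and (I).*

*Proof.* By [CY, Theorems A and B], in an open and dense set of vector fields every attractor is robustly transitive and is the homoclinic class of each of its periodic orbits. Fix such an attractor and $W_1,W_2,\lambda_1,\lambda_2$, with their continuations.

We use the connecting lemma [Ha, WX]. Given a regular non-periodic point $x$ and a $C^1$ neighborhood of $X$, it provides arbitrarily thin tubes around a fixed orbit segment starting at $x$. Suppose two points lie outside such a tube, and the forward orbit of the first and the backward orbit of the second pass close enough to $x$. Then a perturbation in the given neighborhood, supported in the tube, puts the second point on the forward orbit of the first.

Since $W^s(\lambda_1)$ is dense in $\Lambda$, an application with $x\in W_1$ gives $W_1\subset W^s(\lambda_1)$. A second application, with $x\in W_2$ and a tube disjoint from the closure of $W_1$, gives also $W_2\subset W^s(\lambda_2)$. So for fixed $\varepsilon$ and $N$ the condition in (I) is dense, and it is clearly open. Countably many choices suffice, and Baire's theorem gives (I).

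Under (I), each separatrix accumulates on every periodic orbit, and these are dense. Two separatrices in one leaf are asymptotic up to a time shift, which contradicts (I) with $\lambda_1\neq\lambda_2$. Hence (G) holds. $\square$

From now on all attractors satisfy (G). Let $Q$ be a transverse disc whose interior meets $\Lambda$, and let $K$ be given. Each separatrix has an initial arc that crosses the interior of $Q$ more than $K$ times. Therefore:

$(\star)$ *An orbit that passes close enough to a singularity, and leaves it, next follows one of these finitely many arcs.*

### 2.3. Boxes and covered points

A *box* is a square in $B\setminus\bigcup_\sigma W^{ss}(\sigma)$, transverse to $X$, whose vertical segments (*verticals*) lie in leaves. A *$u$-curve* is an arc of a box contained in the unstable manifold of a periodic orbit. It is transverse to the verticals, and two $u$-curves never cross.

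A *band* is the part of a box between two disjoint $u$-curves that cross it. A point is *covered* if its orbit meets the interior of a band. This is an open and invariant condition.

**Lemma 2.3.** *Every $u$-curve meets the leaf of every point of $\Lambda_0$.*

*Proof.* The union $V$ of the leaves through the interior of the curve is open and invariant, so it contains the separatrices. Let $O$ be an open set that meets $\Lambda$ and has its closure in $V$. Let $p\in\Lambda_0$ lie on no separatrix.

A dense orbit gives orbit segments that start in $\overline O$, do not return to $O$, and end at points $p_n\to p$. By $(\star)$ they stay in a compact subset of $\Lambda_0$, since otherwise $p$ would lie on a separatrix. If their durations are bounded, then $p\in V$. Otherwise (F3) carries small arcs in $V$ onto arcs of radius $\delta$ centered at $p_n$. These cross the leaf of $p$, so again $p\in V$. $\square$

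Let $\gamma\in\mathcal P$. By this lemma, $W^s(\gamma)$ is dense in every $u$-curve and each side of $W^u(\gamma)$ is dense in $\Lambda$. By the inclination lemma, each side also approximates every $u$-curve and every local unstable manifold of a hyperbolic subset.

In particular $\Lambda$ contains horseshoes. Hence it contains covered points, and infinitely many *untwisted* periodic orbits, that is, orbits with positive multipliers. The separatrices are covered because they are dense.

**Lemma 2.4.** *Only finitely many periodic orbits are not covered; we call them* boundary orbits. *An $\alpha$- or $\omega$-limit set in $\Lambda$ without covered points is a singularity or a boundary orbit.*

*Proof.* Let $Z$ be the set of points whose orbit closure contains neither a covered point nor a singularity. By $(\star)$, $Z$ is a compact subset of $\Lambda_0$, so it is hyperbolic. Three distinct local unstable manifolds of $Z$ crossing a small box would make the middle one covered. Hence $Z$ lies in finitely many local unstable manifolds, and so it is a finite union of periodic orbits. Finally, a limit set that strictly contains a singularity contains a separatrix, which is covered. $\square$

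If $\eta$ is a boundary orbit, $u$-curves cross only one side of $W^s(\eta)\setminus\eta$. In particular $\eta$ is untwisted.

## 3. Linking functions that count passages

Let $a,b$ be points of a box lying on closed orbits $\alpha_1,\alpha_2$. A closed orbit $\delta$ is a *splice* of $\alpha_1$ and $\alpha_2$ if it has two points $p,q$ in the box with these properties:

- the local unstable manifolds of $p$ and $q$ cross the verticals of $a$ and $b$;
- along the arc of $\delta$ from $p$ to $q$, the flow carries the unstable arc joining $p$ to the vertical of $a$ onto the one joining $q$ to that vertical, making one turn around $\alpha_1$;
- the same holds along the arc from $q$ to $p$, with $b$ and $\alpha_2$.

The two verticals and the two unstable manifolds bound the *rectangle* $Q$ of the splice. The next lemma is a version of Fried's pair of pants [Fr].

**Lemma 3.1.** *The cycle $\delta-\alpha_1-\alpha_2$ bounds a chain made of $\pm Q$ and two compact ribbons contained in $W^s(\alpha_1)\cup W^s(\alpha_2)\cup W^u(\delta)$.*

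*Proof.* Join $a$ to $p$ by a vertical segment followed by an unstable arc, and flow this path to its return. It sweeps a ribbon bounded by $\alpha_1$, the arc of $\delta$ from $p$ to $q$, the path and its image. Do the same for $b$ and $q$. The two paths minus their images add up to $\pm\partial Q$. $\square$

No other periodic orbit meets the ribbons. So $\kappa\mapsto\#(\kappa\cap Q)$ is a linking function. We call it, and any finite sum of such functions, a *count*. Also, if $\ell$ is any linking function and $\partial\ell$ avoids $Q$ and the three orbits, then $\partial\ell$ misses the whole chain. Hence
$$\ell(\delta)=\ell(\alpha_1)+\ell(\alpha_2).\tag{3.1}$$

By shadowing, a splice with a small rectangle exists whenever $a$ and $b$ are close points of a given hyperbolic set. Larger rectangles are obtained as follows.

**Lemma 3.2.** *An interior point of a band lies in the interior of the rectangle of a count. The rectangle can be taken in any neighborhood of the band, with the boundary of the count avoiding any given finite set of orbits. It can be taken arbitrarily small around a point of a covered periodic orbit, or of an orbit homoclinic to one.*

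*Proof.* Fix $\gamma\in\mathcal P$. Approximate the horizontal sides of the band by curves in $W^u(\gamma)$, and choose verticals in $W^s(\gamma)$ on both sides of the point. The four corners are homoclinic to $\gamma$.

Let $\alpha_1,\alpha_2$ be periodic orbits that each follow the orbit of one of two opposite corners and make many turns around $\gamma$. Let $\delta$ follow the orbits of the other two corners in succession, with the same numbers of turns. Then $\delta$ is a splice of $\alpha_1$ and $\alpha_2$. As the number of turns grows, its rectangle tends to the chosen one and the three periods tend to infinity.

For the last assertion, the inclination lemma gives $u$-curves accumulating on such a point from both sides. $\square$

## 4. Homoclinic orbits and their two orders

Let $X$ and $Y$ have attractors $\Lambda$ and $\Lambda'$, and let $\beta$ preserve linking. Primes denote objects of $Y$. We use $\beta$ to regard each linking function as a function on both $\mathcal P$ and $\mathcal P'$. A count of $X$ is then a linking function for $Y$, but not a priori a count.

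### 4.1. Extending the bijection to homoclinic orbits

Let $w$ be homoclinic to $\gamma\in\mathcal P$. For large $m$, let $\delta_m(w)$ be the periodic orbit that follows $w$ once and makes $m$ turns around $\gamma$. The index is defined up to a shift. The orbit $\delta_{m+1}(w)$ is a splice of $\delta_m(w)$ and $\gamma$, with a rectangle close to $\gamma$. So if $\partial\ell$ avoids $\gamma$, then for large $m$
$$\ell(\delta_{m+1}(w))=\ell(\delta_m(w))+\ell(\gamma).\tag{4.1}$$

**Proposition 4.1.** *Suppose that $\gamma$ and $\gamma'=\beta\gamma$ are covered. There is a bijection $w\mapsto\beta w$ between their homoclinic orbits such that, after a shift of the index, $\beta\delta_m(w)=\delta_m(\beta w)$ for all large $m$.*

*Proof.* Write $\delta_m=\delta_m(w)$. All counts below have boundaries that avoid $\gamma$ and $\gamma'$.

Apply (4.1) to a count of $Y$ whose rectangle misses $\gamma'$ and has a point of $\Lambda'$ in its interior. The orbits $\beta\delta_m$ cross this rectangle a bounded number of times, so by $(\star)$ they lie in one hyperbolic set. Applied to small rectangles around $\gamma'$, (4.1) shows that they come arbitrarily close to $\gamma'$.

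Now choose three rectangles of counts of $X$. Let $Q_1$ be small and surround a point of $\gamma$. Let $Q_2\subset Q_1$ surround the same point, with first return contained in $Q_1$. Let $Q_3$ surround a point of $w$.

**Claim.** *If $Q_3$ is small, a periodic orbit that meets $Q_3$, and meets $Q_1\setminus Q_2$ exactly as often as $w$ does, is one of the $\delta_m$.*

Such an orbit follows a long arc of $w$ that begins and ends in $Q_2$ and contains all points of $w$ in $Q_1\setminus Q_2$. The rest of the orbit starts in $Q_2$ and has no point in $Q_1\setminus Q_2$, so all its returns lie in $Q_2$. The orbit therefore shadows $w$ once and otherwise $\gamma$. This proves the claim.

Fix $m$ so large that $\beta\delta_m$ passes very close to $\gamma'$. Let $\alpha_j$ be the splice of $\beta\delta_m$ with $\gamma'$ run $j$ times. Its rectangle misses the boundaries of the three counts. By (3.1) and (4.1), these counts take the same values on $\beta^{-1}\alpha_j$ as on $\delta_{m+j}$. By the claim, $\beta^{-1}\alpha_j$ is one of the $\delta_n$, and the count of $Q_1$ gives $n=m+j$.

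The $\alpha_j$ are the orbits $\delta_j(w')$, where $w'$ is the homoclinic orbit that leaves $\gamma'$, follows $\beta\delta_m$ once and returns. Put $\beta w=w'$. The same construction for $\beta^{-1}$ gives the inverse map. $\square$

We may also splice $\delta_m(w)$ with $\gamma$ near a fixed point of $w$ in $W^s_{loc}(\gamma)$. Let $e^w_m$ be the resulting count. As $m\to\infty$, its rectangle shrinks to the segment of $W^s_{loc}(\gamma)$ between two consecutive points of $w$. Other $u$-curves cross this segment, so the interior of the rectangle meets $\Lambda$.

**Lemma 4.2.** *For large $m$, $e^w_m=e^{\beta w}_m$.*

*Proof.* Up to sign, these linking functions have the same boundary. So for a suitable sign, $e^w_m\pm e^{\beta w}_m$ depends only on the homology class in $\Omega'$.

The classes of periodic orbits span a space of finite dimension. It is spanned by finitely many orbits other than $\gamma'$, because $\gamma'$ is homologous to $\delta_{m+1}(\beta w)-\delta_m(\beta w)$. Both counts vanish on these orbits for large $m$. Hence $e^w_m=\mp e^{\beta w}_m$. Both are nonnegative and nonzero, so they are equal. $\square$

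We call these functions *common counts*. By Lemma 2.4 they exist at all but finitely many periodic orbits.

### 4.2. The two orders

Fix an untwisted $\gamma$ such that $\gamma$ and $\gamma'=\beta\gamma$ are covered. Then $\gamma'$ is untwisted too. Indeed, $e^w_m(\delta_n(w))$ is bounded in $n$. If $\gamma'$ were twisted, it would lie on a side of the rectangle of $e_m^{\beta w}$, and the count would tend to infinity with $n$.

Homoclinic orbits fall into four classes, according to the side of $W^u(\gamma)$ by which they leave and the side of $W^s(\gamma)$ by which they return. Fix one class $\mathcal H$, with sides $W^u_+(\gamma)$ and $W^s_+(\gamma)$. In a box at $\gamma$, give these sides coordinates $u$ and $s$ that increase toward $\gamma$, and in which the return map is $u\mapsto u-1$ and $s\mapsto s+1$. An orbit of $\mathcal H$ has a $\mathbb Z$-coset of exit coordinates $u$ and one of entrance coordinates $s$.

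A *marked orbit* is a choice $\omega=(s,u)$ of such coordinates, modulo $(s,u)\sim(s+1,u-1)$. Put $\omega+1=(s+1,u)$. For large $n$, let $\delta(\omega+n)$ be the orbit $\delta_m(w)$ that passes near $s$ and, $n$ returns later, near $u$. By Proposition 4.1, $\beta$ acts on marked orbits and commutes with $\omega\mapsto\omega+1$.

Let $\omega_1,\omega_2$ mark different orbits of $\mathcal H$, and let $n$ be large. The rectangle of the common count associated with $\delta(\omega_1+n)$ is approximately $\{s_1<s<s_1+1,\ u>u_1+n\}$. The points of $\delta(\omega_2+n)$ near $\gamma$ are approximately $(s_2+k,\,u_2+n-k)$. So the count on $\delta(\omega_2+n)$ is $1$ if
$$N(\omega_1,\omega_2):=\lfloor s_2-s_1\rfloor+\lfloor u_2-u_1\rfloor\ge0,$$
and is $0$ otherwise. For orbits in different classes it is $0$ for all markings.

By Lemma 4.2, $\beta$ sends $\mathcal H$ onto one class $\mathcal H'$ and preserves $N$.

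Shift the coordinates so that a marked orbit $\omega_0$ and its image are both $(0,0)$. Every other orbit has one marking with $N(\omega_0,\cdot)=0$, which we represent in $(0,1)^2$. On these representatives, $N(\omega_1,\omega_2)\ge0$ means $s_1<s_2$ and $u_1<u_2$. So $\beta$ is an isomorphism of the product orders.

**Lemma 4.3.** *Either $\beta$ preserves both the $s$-order and the $u$-order, or it exchanges them.*

We call $\beta$ *direct* in the first case.

*Proof.* We first note three properties of $\mathcal H$. The $u$-coordinates are dense. The $s$-coordinates accumulate on that of $\omega_0$ from both sides, since $\gamma$ is covered. An orbit that follows $w_1$ and then $w_2$ has $u$ close to $u(w_1)$ and $s$ close to $s(w_2)$. Hence there are orbits with $u$ in any given interval and with $s$ larger, or smaller, than any given value of an orbit.

Call $(v,w)$ *descending* if $s(v)<s(w)$ and $u(v)>u(w)$. Its image is an incomparable pair, so either $(\beta v,\beta w)$ or $(\beta w,\beta v)$ is descending. Call this the type of $(v,w)$.

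If $(v,w_1)$ and $(v,w_2)$ are descending and $w_1,w_2$ are comparable, they have the same type, since otherwise $\beta w_1,\beta w_2$ would be incomparable. Any two such $w_1,w_2$ have a common upper bound $w$ with $(v,w)$ descending. So the type depends only on $v$. In the same way it depends only on $w$. Any two orbits $v_1,v_2$ form descending pairs with a common $w$, so the type is constant. $\square$

### 4.3. Linking functions on marked orbits

The orbits of $W^u_+(\gamma)$ form a circle $C$, which we realize as a closed curve transverse to the flow. We regard $\mathcal H$ as a dense subset of $C$. A *strand* is a $u$-curve in $W^u_+(\gamma)$, parametrized by the corresponding points of $C$.

Choose a point of $C$, the *cut*, and take all exit coordinates in the fundamental interval that it determines. We may move the cut when convenient. A marked orbit is then given by its coordinate $s\in\mathbb R$. A vertical segment in $W^s_+(\gamma)$ lifts to an interval of this line. It therefore marks the orbits of $\mathcal H$ that it meets, up to a simultaneous shift.

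The *past* of a point $q\in W^u_+(\gamma)$ is the arc of its orbit from the exit point to $q$. For a count $c$ of $X$, let $P_c(q)$ be the number of times the past crosses the rectangles of $c$. It is counted negatively if $q$ precedes the exit point.

From now on, boundaries of linking functions avoid $\gamma$. By (4.1),
$$\ell(\omega):=\ell(\delta(\omega+n))-n\,\ell(\gamma)$$
does not depend on $n$ for large $n$, and it is preserved by $\beta$. The next lemma holds for both flows.

**Lemma 4.4.** *Let $p,q$ be points of orbits of $\mathcal H$ on a vertical segment of a box $D$, marked along this segment.*

*(a) When $p$ and $q$ slide along two strands, $\ell(q)-\ell(p)$ changes only if the segment crosses $\partial\ell$ or one of the orbits crosses the cut. Crossing the cut changes it by $\pm\ell(\gamma)$.*

*(b) If $c$ is a count of this flow, then $c(q)-c(p)=P_c(q)-P_c(p)+O(1)$, with a bound that depends only on $D$ and $c$.*

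*(c) Suppose that the strand of $p$ crosses $W^s_{loc}(\eta)$, where $\eta\in\mathcal P$ is not in $\partial\ell$, and that $q$ lies on its image after one turn around $\eta$. Then $\ell(q)-\ell(p)=\ell(\eta)$ near $W^s_{loc}(\eta)$.*

*Proof.* The forward orbits of $p$ and $q$ bound a strip in $W^s(\gamma)$, which misses $\partial\ell$. So $\ell(q)-\ell(p)$ is the intersection number of the chain of $\ell$ with a loop. The loop consists of the two pasts, the vertical segment and an arc of the fundamental interval.

When $p$ and $q$ slide, the loop moves inside $W^u(\gamma)\cup D$. This gives (a).

For (b), use the chain of Lemma 3.1. The pasts miss its ribbons. The other two arcs of the loop range in compact families and meet the chain a bounded number of times.

In (c), the loop is homologous to $\eta$ in the complement of $\partial\ell$. $\square$

### 4.4. The orders are not exchanged

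An exchange of the two orders is what a reversal of time would produce, and linking numbers do not see such a reversal. The singularities rule it out.

**Proposition 4.5.** *If $\Lambda$ satisfies (I), then $\beta$ is direct.*

*Proof.* Take common counts $e_1,e_2$ at two untwisted periodic orbits other than $\gamma$. Take their rectangles $Q_i$ and $Q_i'$ thin enough to miss $\gamma$ and $\gamma'$, so that $e_i(w)$ is the number of points of $w$ in $Q_i$. We may also assume that there are periodic orbits $\lambda_i$ that cross the interior of $Q_i$ and miss the other rectangle.

Let $u_*\in C$ lie in the stable manifold of a singularity. The orbits on its two sides follow the two separatrices $W_1,W_2$.

**Claim.** *For every $n$ there are $w_1,w_2\in\mathcal H$ on the two sides of $u_*$ such that, with $a=e_1(w_2)$ and $b=e_2(w_1)$,*
$$e_1\ge a+n\ \text{ on }\mathcal H\cap[w_1,u_*),\qquad e_2\ge b+n\ \text{ on }\mathcal H\cap(u_*,w_2].$$

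Apply (I) with $\varepsilon$ small and $N$ large. The orbits near $u_*$ that follow $W_i$ up to time $T$ fill, at that time, an arc of length at least $e^{-KT}$ ending on $W_i$. Here $K$ is independent of $N$ and $T$. The arc then expands exponentially along $\lambda_i$. So for $N$ large, the orbits that follow $W_i$ up to time $NT$ fill an arc of definite length.

This arc contains an orbit $w_i\in\mathcal H$ that then reaches $W^s_{loc}(\gamma)$ in bounded time. Between $w_i$ and $u_*$, the count $e_i$ is at least a constant times $(N-1)T$. The other count of $w_i$ is $O(T)$. The claim follows.

Suppose that $\beta$ exchanges the orders. Then the interval $[w_1,w_2]$ becomes an interval $J$ of the $s$-order of $Y$. Each orbit in $J$ has $e_1\ge a+n$ or $e_2\ge b+n$.

Enclose each $Q_i'$ in a band bounded by two strands and missing $\gamma'$. Follow $\beta w_1$ backward from $\gamma'$ until it has crossed $Q_1'$ exactly $a+n/2$ times or $Q_2'$ exactly $b+n/2$ times, whichever happens first (take $n$ even). The vertical of the band through this crossing gives an interval of the $s$-line containing $\beta w_1$.

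The endpoints of this interval lie on the fixed strands. By Lemma 4.4(b) they have $e_1\le a+n/2+K$ and $e_2\le b+n/2+K$, with $K$ independent of $n$. For $n>2K$ they are not in $J$, so the interval contains $J$. Thus $\beta w_2$ meets the same vertical.

If we stopped because of $Q_1'$, Lemma 4.4(b) gives $a=e_1(w_2)\ge a+n/2-K$. If we stopped because of $Q_2'$, then $b=e_2(w_1)\ge b+n/2$. Both are false. $\square$

**Question.** Can $\beta$ exchange the orders for two attractors that satisfy (G)?

From now on $\beta$ is direct. It then extends to a homeomorphism $H:C\to C'$. Taking corresponding cuts, it preserves the order of marked orbits on the $s$-line.

## 5. The holonomy of the stable foliation

### 5.1. Bridges

A *bridge* from $u_1$ to $u_2$ is a pair of strands $A_1,A_2$ in a box, with $A_1(u_1)$ and $A_2(u_2)$ on one vertical. Following verticals gives a germ $g:(C,u_1)\to(C,u_2)$. These are exactly the holonomy germs of the foliation, and a germ determines its bridge up to the flow.

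For $u\in\mathcal H\setminus\{u_1\}$ close to $u_1$, the vertical segment from $A_1(u)$ to $A_2(gu)$ gives an interval $b(u)$ of the $s$-line. We say that $g$ is *matched* if $HgH^{-1}$ is given by a bridge of $Y$ whose intervals are the $\beta b(u)$.

**Proposition 5.1.** *Every holonomy germ of $X$ is matched. The same holds for $Y$, with $H^{-1}$.*

We also need one-sided versions of these notions. The *path* of $u\in C$ on a given side is its orbit, continued, if it tends to a singularity, by the separatrix that nearby orbits on that side follow. A *half-strand* at $u$ is a strand, defined on a punctured one-sided neighborhood of $u$, that follows this path up to a point of a box. A *half-bridge* is a pair of half-strands that end on the same vertical and lie on the same side of it.

A point $u\in C$ is *peripheral* if its orbit tends to a boundary orbit. By Lemma 2.4 and (G), the paths of any other point accumulate on covered points. If $u$ lies in the leaf of a periodic orbit, $F$ denotes the expanding generator of the germs fixing $u$.

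**Lemma 5.2.** *(i) Let $L$ be a vertical of a box, $e$ a common count and $K$ a constant. On each side of $L$ there is a neighborhood with the following property. A strand that meets it at a point with $P_e\le K$ extends across it, or leaves through the top or bottom of the box. Its parameter interval has bounded length, unless the strand lies in $W^u_{loc}(\gamma)$ and ends on $\gamma$.*

*(ii) Let $u$ be peripheral, let $w\in\mathcal H$ be close to $u$, and put $w_n=F^{-n}w$. Suppose that $w_n$ meets a box on a vertical $L_n$, with $L_n\to L$ and $L_n\neq L$. Then the meeting points accumulate only on the closure of the orbit of $u$.*

*Proof.* (i) By $(\star)$, the past of the point avoids a fixed neighborhood of the singularities, except for at most one passage. After that passage it follows one of finitely many compact arcs of separatrices. By (F3), the strand has definite size up to the passage. So it has definite size in the box, unless it ends at one of the finitely many points where those arcs meet the box.

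Choose the neighborhood of $L$ to avoid the verticals of these points. Backward contraction bounds the parameter interval.

(ii) The orbit $w_n$ follows $u$, turns around the boundary orbit, and leaves it. From any fixed number of turns before it leaves, it lies on the strong stable leaves of a half-orbit independent of $n$. This part meets only finitely many verticals. The earlier part stays as close as we wish to the closure of the orbit of $u$. $\square$

### 5.2. Points that are not peripheral

**Lemma 5.3.** *Let $g$ be given by a half-bridge from $u_1$ to $u_2$, and suppose that $H(u_1)$ is not peripheral. Then $HgH^{-1}$ is given by a half-bridge of $Y$, whose intervals are the $\beta b(u)$.*

*Proof.* Put $y_i=H(u_i)$. The path of $y_1$ accumulates on an interior point $p'$ of a band $D'$ bounded by two strands. We call these strands the *barriers*.

Let $c$ be the sum of two counts of $Y$, whose rectangles have $p'$ and a point of $\gamma'$ in their interiors. Let $e$ be a common count. Let $A'_k$ be the half-strand in $D'$ given by the $k$-th passage of the path near $p'$.

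**Claim.** *For $k$ large, and $u\in\mathcal H$ close enough to $u_1$, the interval $\beta b(u)$ lies in the vertical of $D'$ through $A'_k(Hu)$.*

Otherwise $b(u)$ contains a marked orbit $v$ whose image meets this vertical on a barrier. Lemma 4.4(b) for $Y$ gives
$$c(v)-c(u)\le K-k,\qquad e(v)-e(u)\le K,\tag{5.1}$$
with $K$ independent of $k$ and $u$. For fixed $k$ it also bounds $c(v)-c(u)$ from below.

For $X$, the orbit $v$ is a point of the vertical through $A_1(u)$, between the two half-strands. It does not lie on a strand ending on $\gamma$. Indeed $c(\gamma)>0$, so in that case $c(v)-c(u)$ would tend to $-\infty$ as $u\to u_1$.

The second inequality in (5.1), with Lemma 4.4(b) for $X$, bounds $P_e(v)$. By Lemma 5.2(i), the strand of $v$ reaches the vertical of a fixed $u_0\in\mathcal H$, independent of $k$ and $u$, at a point $v_0\in b(u_0)$. By Lemma 4.4(a),
$$c(v)-c(u)=c(v_0)-c(u_0)+O(1).$$
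The interval $\beta b(u_0)$ is fixed, so Lemma 4.4(b) for $Y$ bounds $c(v_0)-c(u_0)$ from below. This contradicts (5.1) for large $k$ and proves the claim.

Fix such a $k$. The orbit $H(gu)$ meets the vertical of $A'_k(Hu)$ at a point $q(u)$. As $u\to u_1$, these verticals tend to one that is met by the path of $y_1$. It is not in the leaf of a boundary orbit, so Lemma 5.2(ii) shows that $y_2$ is not peripheral.

Choose a count $c_2$ of $Y$ that is positive on $\gamma'$ and whose rectangles are crossed in their interior infinitely often by the path of $y_2$. By Lemma 4.4(a) for $X$, $c_2(gu)-c_2(u)$ is bounded. By Lemma 4.4(b) for $Y$, so is $P_{c_2}(q(u))$. Hence $q(u)$ lies on one of finitely many half-strands at $y_2$.

Two of the resulting half-bridges differ by a nontrivial return map, so they take different values at every point near $y_1$. Since $HgH^{-1}$ is continuous and $\mathcal H$ is dense, only one of them occurs. $\square$

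**Lemma 5.4.** *If $H(u_1)$ is not peripheral, every germ $g$ at $u_1$ is matched.*

*Proof.* Put $y_1=H(u_1)$ and $y_2=H(gu_1)$. Apply Lemma 5.3 on both sides of $u_1$.

Suppose that one of the $y_i$ tends to a singularity. If the other did not, both separatrices of this singularity would lie in its leaf, contrary to (G). So both do. On each side, the two paths then end on separatrices in the same leaf.

By (G) these are the same separatrix. They end at the same point, because a separatrix that meets a vertical twice lies in the leaf of a periodic orbit. The two half-strands lie on the same side of that leaf, so $y_1$ and $y_2$ lie in the same half of the stable manifold. The unique bridge between them flows onto both half-bridges, and $g$ is matched.

If neither $y_i$ tends to a singularity, the half-bridges extend to bridges, with germs $g_+$ and $g_-$. These agree unless the leaf is that of a periodic orbit $\eta'$, which is then covered. In that case $g_+=g_-F'^j$.

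Choose a count $c$ of $Y$ with $c(\eta')>0$, whose boundary avoids the periodic orbits in the leaves of $u_1$ and $y_1$. Move the cut away from $u_1$ and $gu_1$. By Lemma 4.4(a) for $X$, $c(gu)-c(u)$ has the same value on both sides of $u_1$. By parts (a) and (c) for $Y$, the two values differ by $\pm j\,c(\eta')$. So $j=0$. $\square$

**Lemma 5.5.** *Let $\eta\in\mathcal P$ be covered, and let $u\in C\cap W^s(\eta)$. Then $H(u)\in W^s(\beta\eta)$ and $HFH^{-1}=F'$.*

*Proof.* If $H(u)$ is not peripheral, $F$ is matched. Then $H(u)$ lies in the leaf of a periodic orbit $\eta'$, and $HFH^{-1}=F'^j$. If $H(u)$ is peripheral, with boundary orbit $\eta'$, Lemma 5.4 for $H^{-1}$ shows that $F'$ is matched, and $H^{-1}F'H=F^j$. In both cases $j\ge1$, since the germs are expanding.

By Lemma 4.4(c), $\ell(\eta)=j^{\pm1}\ell(\beta^{-1}\eta')$ whenever $\partial\ell$ avoids $\gamma$ and these two orbits. The count of a small rectangle around $\eta$ now shows that $\beta^{-1}\eta'=\eta$ and $j=1$. $\square$

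### 5.3. Peripheral points

We need a count that detects a second visit to a boundary orbit $\eta$. Let $D$ be a narrow box around a compact segment of $W^s_{loc}(\eta)\setminus\eta$, on the side that strands cross. Let $c_D$ be the count of a narrow rectangle $Q$ placed between $D$ and $\eta$ and spanning at least four fundamental domains. Take $Q$ disjoint from $\gamma$, and $\partial c_D$ disjoint from the boundary orbits.

**Lemma 5.6.** *Let $u_1,u_2\in C\cap W^s(\eta)$, and take $Q$ and $D$ narrow enough. Let $p\in D$ lie on a strand through $u_1$. Let $q$ lie on the same vertical, with the orbits of $p$ and $q$ in $\mathcal H$ and close to $u_1$ and $u_2$. Then one of the following holds:*

- *$q$ lies on one of the finitely many strands through $u_2$ that cross $D$, and $|c_D(q)-c_D(p)|\le1$;*
- *$c_D(q)-c_D(p)\ge3$.*

*Proof.* The central vertical of $D$ meets the backward orbit of the horizontal sides of $Q$ only during its approach to $\eta$. That backward orbit accumulates only on a periodic orbit, so the same is true of the narrow box. Hence the forward orbits of $p$ and $q$ cross $Q$ equally often, up to one.

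The past of $p$ misses $Q$. If the past of $q$ also misses $Q$, then $q$ is close to a point of the orbit $u_2$. Otherwise it has followed $u_2$ toward $\eta$, and has crossed $Q$ at least four times. $\square$

*Proof of Proposition 5.1.* Let $g$ go from $u_1$ to $u_2$, and put $y_i=H(u_i)$. By Lemma 5.4, applied to $g$ or $g^{-1}$, we may assume that $y_1$ and $y_2$ are peripheral.

**Case 1: $u_1$ is not peripheral.** The germ $F'$ at $y_1$ is matched, so $u_1$ lies in the leaf of a covered periodic orbit $\eta$. By Lemma 5.5, $y_1$ and $y_2$ lie in $W^s(\beta\eta)$. The germs of $Y$ from $y_1$ to $y_2$ are matched, by Lemma 5.4 for $H^{-1}$. Since $F'$ corresponds to $F$, one of them corresponds to $g$. So $g$ is matched.

**Case 2: $u_1$ and $u_2$ tend to a boundary orbit $\eta$.** Let $y_1$ tend to $\eta'$. Then $\kappa=\beta^{-1}\eta'$ is a boundary orbit. Otherwise Lemma 5.5 would give a point of $C\cap W^s(\kappa)$ with image in $W^s(\eta')$. The germ from this image to $y_1$ would be matched, and would put $u_1$ in $W^s(\kappa)$.

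Flow the bridge into a box $D$ as in Lemma 5.6. Then $c_D(\kappa)=0$.

For $u\in\mathcal H$ near $u_1$, put $u^{(j)}=H^{-1}F'^jH(u)$. The images of these orbits lie in monotone order on a vertical near $\eta'$, which marks them. For fixed $j$, $u^{(j)}$ tends to $u_1$ with $u$, and $c_D(u^{(j)})=c_D(u)$ by Lemma 4.4(c).

So if $u^{(j)}\in b(u)$, Lemma 5.6 puts it on one of the finitely many strands through $u_1$ in $D$. Hence there is $N$ such that $b(u)$ lies between $u^{(-N)}$ and $u^{(N)}$ for all $u$ near $u_1$. In other words, $\beta b(u)$ lies on a vertical of a fixed band $D'$ near $\eta'$. Let $q(u)\in D'$ be its endpoint on the orbit $H(gu)$.

By Lemma 5.2(ii), $y_2\in W^s(\eta')$, and there is a sequence $u\to u_1$ along which $q(u)$ lies on a strand through $y_2$. By Lemma 4.4(a) for $X$, $c_{D'}(gu)-c_{D'}(u)$ is constant near $u_1$. So the first alternative of Lemma 5.6 holds for all $u$ near $u_1$.

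By continuity, as in Lemma 5.3, one strand through $y_2$ occurs on each side. Thus $HgH^{-1}$ agrees on the two sides with germs $g_+$ and $g_-$ of $Y$, and the intervals correspond. It remains to show that $g_+=g_-$.

Apply what we have proved to $F$, and to $F'$ with the roles of the flows exchanged. On each side, each of these germs is a positive power of the other. So $HFH^{-1}=F'$ and $F$ is matched.

For general $g$, the interval $b(u)$ ends between $F^ju$ (included) and $F^{j+1}u$ (excluded). The integer $j$ is the same on both sides, because strands do not cross. The same therefore holds for $Y$. Only one strand through $y_2$ lies in this position, so $g_+=g_-$. $\square$

## 6. The topological equivalence

### 6.1. A map between the attractors

A holonomy germ from $y_1$ to $y_2$ in $C'$ has a *lag*: the time $\tau$ for which its leafwise path is homotopic to the orbit segment $Y^{[0,\tau]}(y_1)$ followed by a strong stable arc. The lag is a continuous function of the germ. The same definition applies to $X$.

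For $p\in\Lambda_0$, choose a box containing $p$ and crossed by a strand, and thicken it along the flow to a *chart* $V$. For $q\in V$, let $\pi_V(q)\in C$ be the parameter of the strand on the vertical of $q$.

If $q\in W^u_+(\gamma)$, with orbit $[q]\in C$, the vertical gives a germ from $[q]$ to $\pi_V(q)$. Its conjugate by $H$ singles out a point $h_V(q)$ of the orbit $H[q]$. It is the point on the strong stable leaf of $H\pi_V(q)$ determined by the lag.

**Lemma 6.1.** *For $q$ near $p$, the strong stable distance from $h_V(q)$ to $H\pi_V(q)$ is bounded.*

*Proof.* This property of $p$ is open, invariant under the flow and independent of the chart.

If $p$ is covered, we may assume that it lies between two strands. Their bridge is matched, so $h_V(q)$ lies, up to a bounded time, between the corresponding strands.

If $p$ lies on a boundary orbit, $q$ lies between a strand and one of its iterates. The germ $F$ is matched with a positive power of $F'$. So the same holds for $Y$, inside a fixed box.

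For any other $p$, the $\alpha$-limit set is a boundary orbit by Lemma 2.4. We conclude by invariance. $\square$

Take a locally finite partition of unity on $\Lambda_0$ subordinate to charts. Let $h(q)$ be the corresponding average of the $h_V(q)$ along the orbit $H[q]$, and write
$$h(X^tq)=Y^{\Theta(q,t)}h(q).$$
The time from $h_V(q)$ to $h_W(X^tq)$ is the lag of the conjugate of the germ from $\pi_V(q)$ to $\pi_W(X^tq)$. So $\Theta$ extends continuously to $\Lambda_0\times\mathbb R$.

Over one period of $\gamma$, $\Theta$ is positive, because $H$ conjugates expanding germs to expanding germs. Thus $h$ preserves the negative end of every orbit of $C$, and both ends of every orbit of $\mathcal H$.

Define $h'$ in the same way from $Y$ to $X$. Then
$$h'h(q)=X^{r(q)}q,\qquad r\text{ bounded on compact subsets of }\Lambda_0.\tag{6.1}$$
Indeed, by Lemma 6.1 the germ from $H\pi_V(q)$ to $\pi_{V'}(h(q))$ is given by a path of bounded length and duration. So it ranges in a compact set of germs. Its conjugate by $H^{-1}$ then has bounded lag, and this lag is $r(q)+O(1)$.

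**Lemma 6.2.** *The map $H$ induces bijections $\sigma\mapsto\sigma'$ between the singularities, between their non-free halves, and between their separatrices. It conjugates the passage maps from a half to the leaves near a separatrix.*

*Proof.* Suppose that $u\in C$ tends to a singularity and $H(u)$ does not. Then the orbit $H(u)$ has points $y_n$ in a compact subset of $\Lambda'_0$, at times tending to $+\infty$. The points $h'(y_n)$ lie in a compact subset of $\Lambda_0$, hence in a negative half-orbit of $u$. So the $hh'(y_n)$ lie in a negative half-orbit of $H(u)$. This contradicts (6.1) for $Y$.

Thus $H$ matches the non-free halves. Apply Lemma 5.3 to the half-bridge from such a half to a strand crossing the leaf of a separatrix. It shows that the passage maps correspond, and that leaves of separatrices go to leaves of separatrices. By (G), this matches the separatrices. It matches the singularities too, since the two separatrices of $\sigma$ leave from the same half. $\square$

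Near each singularity choose a function $L=|x^u|^2-|x^s|^2$ that increases strictly along regular orbits. Let $q\in W^u_+(\gamma)$ be close to $\sigma$. By Lemma 6.2, $H[q]$ makes a corresponding passage close to $\sigma'$. Let $h_\sigma(q)$ be the point of this passage where $L'=L(q)$.

As $q\to\sigma$, $h_\sigma(q)\to\sigma'$. By Lemmas 6.1 and 6.2, $h_\sigma$ is within bounded time of $h$ on compact subsets of $\Lambda_0$.

**Lemma 6.3.** *The map $h$ extends continuously to a map $\Lambda_0\to\Lambda'_0$.*

*Proof.* We first show that, for $q$ and $X^tq$ in a compact subset of $\Lambda_0$,
$$\Theta(q,t)\to+\infty\quad\text{uniformly as }t\to+\infty.\tag{6.2}$$
Temporarily replace $h$ by $h_\sigma$ near each $\sigma$, using a cutoff, and do the same for $h'$. Then $r$ vanishes near the singularities, so it is bounded by some $R$. Hence $h(X^tq)=h(q)$ forces $|t|\le2R$.

Along an orbit of $\mathcal H$, $h$ is continuous and preserves both ends. It therefore moves forward over every time interval longer than $2R$. For the original $h$, it follows that $\Theta(q,t)$ is bounded below in (6.2). By (6.1) it cannot stay bounded as $t\to\infty$. This proves (6.2) on the orbits of $\mathcal H$, and by continuity everywhere.

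Let $p\in\Lambda_0$ lie on no separatrix. There are arbitrarily large $t$ with $X^{-t}p$ in a fixed compact subset of $\Lambda_0$. For $q$ near $p$,
$$h(q)=Y^{\tau(q)}h_V(X^{-t}q),$$
where $\tau$ is continuous, and large by (6.2). By Lemma 6.1 and contraction, $h(q)$ is within $Ke^{-\tau/K}$ of the continuous function $Y^{\tau(q)}H\pi_V(X^{-t}q)$. So $h$ has a limit at $p$.

Let $p$ lie on a separatrix. A point $q\to p$ has just made a passage closer and closer to a singularity. By Lemma 6.2 the same holds for $h(q)$, a bounded time earlier. So every limit of $h(q)$ lies on a separatrix. By Lemma 6.1 it also lies on a prescribed strong stable leaf. By (G) there is only one such point. $\square$

The same holds for $h'$. The function $r$ is an average of lags of continuously varying germs, so it also extends continuously. Thus $h$ is a bijection on orbits.

### 6.2. Straightening orbit maps

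Call a continuous map $k$ between flows an *orbit map* if it sends rest points to rest points, regular points to regular points, and satisfies $k(X^tq)=Y^{\Theta(q,t)}k(q)$ for a continuous cocycle $\Theta$ on the regular points. The next lemma is the averaging argument of [Gh], with rest points allowed.

**Lemma 6.4.** *Let $k,k'$ be orbit maps in opposite directions between flows on manifolds, inverse to each other on the rest points. Suppose that $k'k=X^r$ and $kk'=Y^{r'}$ on regular points, with $r$ and $r'$ continuous and bounded. Then moving the values of $k$ along their orbits turns $k$ into a homeomorphism that sends orbits to orbits.*

*Proof.* Take $T>\sup|r|$ and put
$$\bar k(q)=Y^{a(q)}k(q),\qquad a(q)=\frac1{2T}\int_{-T}^T\Theta(q,t)\,dt .$$
Put $\bar k=k$ on rest points. We have
$$\Theta'(kq,\Theta(q,t))=t+r(X^tq)-r(q),$$
so $\Theta(q,2T)$ never vanishes. The speed of $\bar k$ along the orbit at $q$ is $\Theta(X^{-T}q,2T)/2T$. Hence $\bar k$ is strictly monotone on each orbit.

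The displayed identity also shows that $\bar k$ is onto each orbit, with degree $\pm1$ on closed orbits. So it is a bijection. Finally, $\bar k(q)=k(X^tq)$ for some $|t|\le T$. This gives continuity at rest points and properness. $\square$

The formula for $\bar k$ does not change when time is reversed. So the lemma also applies to one-dimensional foliations whose leaves are parametrized only up to sign.

### 6.3. The boundary of the trapping region

Let $\Sigma$ be a closed surface transverse to $X$ that bounds a trapping region. Each orbit of $B\setminus\Lambda$ crosses it once. The leaves cut $\Sigma$ along a one-dimensional foliation $\mathcal G$. Its singular points are the two points of each $\Sigma\cap W^{ss}(\sigma)$. Near each of them, $\mathcal G$ is a copy of the planar saddle of $\sigma$.

The orbits in the universal cover of a leaf form a line, and those of $\Lambda$ form a closed subset of it. The complementary intervals are the *gaps*. They project onto the leaves of $\mathcal G$. By Lemma 2.3, every leaf other than a free half is crossed by strands.

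**Lemma 6.5.** *On these lines, $h$ is monotone.*

*Proof.* For points on strands, this follows from Proposition 5.1 by looking at nearby verticals.

A point of $\Lambda_0$ on no separatrix is a limit of points of strands on its own vertical. To see this, flow far back to a fixed compact subset of $\Lambda_0$, take a strand crossing the leaf at bounded distance, and flow forward.

A leaf contains at most one separatrix, and its position relative to the strands is preserved by continuity. $\square$

So the gaps of $X$ correspond bijectively to those of $Y$. A free half is a single gap, and corresponds to the free half of $\sigma'$.

**Lemma 6.6.** *There is a homeomorphism $\psi:\Sigma\to\Sigma'$ that sends each gap to the corresponding gap and induces $H$ transversally.*

*Proof.* We construct local maps and then glue them.

Let $x$ lie in a gap that is not a free half, and let $x'$ lie in the corresponding gap. Take boxes through $x$ and $x'$ containing corresponding strands $A$ and $A'$. Take short horizontal arcs through $x$ and $x'$ that miss the attractors. Then $H$ identifies these arcs.

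Identified points lie in corresponding gaps. Otherwise, on verticals tending to that of $x$, there would be points of $\Lambda$ between $A$ and the arc whose images are not between $A'$ and the arc, or conversely. Since $h$ and $h'$ are continuous, a limit point would contradict the choice of $x'$.

Now consider a singularity $\sigma$. The map $H$ identifies the leaves near its separatrices with those for $\sigma'$. So it identifies the orbits of the two planar saddles, and by Lemma 6.2 this agrees with $H$ at the non-free halves. Matching the values of $L$ and $L'$ along these orbits gives a homeomorphism $k_\sigma$ of the planar saddles.

On a strong stable arc close to $W^{ss}(\sigma)$ and reaching $\Sigma$ at both ends, all points of $\Lambda$ lie close to $\sigma$. They correspond under $h$ to the points close to $\sigma'$. The effect of $h$ on the orientation of the lines is locally constant, since it is determined by two strands. So the two ends of $W^{ss}(\sigma)$ are matched with those of $W^{ss}(\sigma')$. Then $k_\sigma$ lifts to homeomorphisms near the singular points of $\Sigma$ and $\Sigma'$, and these respect the gaps adjacent to those points of $\Lambda$.

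On the side of a free half there are no such points. There the gap is the one that passes by the separatrix, and the limit argument above shows that it is respected too. In particular $k_\sigma$ gives local maps along the free half.

Two local maps send a point into the same gap. So we can average them along the leaves of $\mathcal G'$ with a partition of unity, using only $k_\sigma$ near the singular points. Do the same in the opposite direction, using $k_\sigma^{-1}$. The two compositions move points along leaves by continuous amounts, which vanish near the singular points. Lemma 6.4 gives $\psi$. $\square$

### 6.4. Proofs of the theorems

**Proposition 6.7.** *If $\beta$ is direct, there is an orientation-preserving topological equivalence $B\to B'$ that sends each covered periodic orbit $\kappa$ to $\beta\kappa$.*

*Proof.* On $B\setminus\Lambda$, put $h_\infty(X^tx)=Y^t\psi(x)$ for $x\in\Sigma$. Let $V$ be a chart. For $q\in V\setminus\Lambda$, define $h_V(q)$ as before, as the point of the orbit of $h_\infty(q)$ on the strong stable leaf of $H\pi_V(q)$. On $V\cap\Lambda$, use the continuous extension given by Lemma 6.3.

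Lemma 6.1 remains true for the new points. Near a covered point they lie between two strands, and so do their gaps. Near a boundary orbit $\eta$, they lie either between a strand and $W^u_{loc}(\eta)$, or on the other side of $W^u_{loc}(\eta)$. That side of $W^s(\eta)$ misses $\Lambda$, by the proof of Lemma 6.5. So going back along $\eta$ we reach a compact subset of $B\setminus\Lambda$, where the distance is bounded. The turns around $\eta$ only contract it.

The contraction argument of Lemma 6.3 now shows that $h_V$ is continuous at the points of $\Lambda_0$ off the separatrices.

An orbit that passes close to $\sigma$ arrives near $W^s(\sigma)$. There one of the maps $h_V$, $h_\infty$ is continuous and sends $W^s(\sigma)$ into $W^s(\sigma')$. So the corresponding orbit passes close to $\sigma'$, and it leaves in the way prescribed by $k_\sigma$. As in Lemma 6.3, this gives continuity on the separatrices. It also shows that $h_\sigma$, defined by $L'=L$, is a continuous map on a full neighborhood of $\sigma$.

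On overlaps, the maps $h_V$, $h_\sigma$ and $h_\infty$ differ by continuous time shifts. Average them with a partition of unity on $B$, using only $h_\sigma$ near $\sigma$ and only $h_\infty$ outside a compact set. This gives an orbit map $k:B\to B'$. Construct $k'$ in the same way from $\psi^{-1}$.

The functions $r$ and $r'$ are continuous, and vanish near the singularities and outside a compact set. Lemma 6.4 gives a homeomorphism $\bar k$ that sends orbits to orbits. It preserves their direction far from $\Lambda$, hence everywhere, since the regular part of $B$ is connected. By Lemma 5.5, it sends each covered $\kappa$ to $\beta\kappa$.

Suppose that $\bar k$ reversed the orientation of the basins. Take a common count $e^w_m$ and push its chain forward by $\bar k$. On covered orbits, $e^w_m$ and $-e^w_m$ would then be linking functions of $Y$ with the same boundary. So $e^w_m$ would depend only on homology there. For large $m$ it would vanish, as in Lemma 4.2, a contradiction. $\square$

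*Proof of Theorem C.* Part 1 follows from Propositions 4.5 and 6.7 and Lemma 2.4.

For part 2, let $\beta_{12}$ and $\beta_{23}$ relate three attractors. Choose an untwisted $\gamma$ that is covered and has covered images, and choose a class $\mathcal H$. If $\beta_{12}$ and $\beta_{23}$ both exchange the two orders, their composition is direct. So one of the three bijections is direct, and Proposition 6.7 applies. $\square$

*Proof of Theorems A and B.* Take the residual set of Proposition 2.2. An orientation-preserving equivalence of the basins sends periodic orbits to periodic orbits and preserves intersection numbers, so it preserves linking in the basins. The converse is Theorem C(1).

In a rational homology sphere, the linking functions are the functions $\operatorname{lk}(z,\cdot)$. So the bijection of Theorem B preserves linking in the ambient manifolds, and Theorem C(1) applies again. $\square$

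## References

[ABS] V. S. Afraimovich, V. V. Bykov, L. P. Shilnikov, The origin and structure of the Lorenz attractor, *Dokl. Akad. Nauk SSSR* 234 (1977).

[AM] V. Araújo, I. Melbourne, Existence and smoothness of the stable foliation for sectional hyperbolic attractors, *Bull. Lond. Math. Soc.* 49 (2017).

[BBP] D. Barros, C. Bonatti, M. J. Pacifico, Upper, down, two-sided Lorenz attractor, collisions, merging and switching, arXiv:2101.07391.

[BFM] T. Barthelmé, S. Frankel, K. Mann, Orbit equivalences of pseudo-Anosov flows, arXiv:2211.10505.

[BM] S. Bautista, C. A. Morales, Existence of periodic orbits for singular-hyperbolic sets, *Mosc. Math. J.* 6 (2006).

[BW] J. Birman, R. F. Williams, Knotted periodic orbits in dynamical systems I: Lorenz's equations, *Topology* 22 (1983).

[Ch] J. Christy, Branched surfaces and attractors I, *Trans. Amer. Math. Soc.* 336 (1993).

[CY] S. Crovisier, D. Yang, Robust transitivity of singular hyperbolic attractors, arXiv:2001.07293.

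[Fr] D. Fried, Transitive Anosov flows and pseudo-Anosov maps, *Topology* 22 (1983).

[Ga] T. Gallai, Transitiv orientierbare Graphen, *Acta Math. Acad. Sci. Hungar.* 18 (1967).

[Gh] É. Ghys, Flots d'Anosov sur les 3-variétés fibrées en cercles, *Ergodic Theory Dynam. Systems* 4 (1984).

[GW] J. Guckenheimer, R. F. Williams, Structural stability of Lorenz attractors, *Publ. Math. IHÉS* 50 (1979).

[Ha] S. Hayashi, Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows, *Ann. of Math.* 145 (1997).

[Ma] T. Marty, Skewed Anosov flows are orbit equivalent to Reeb-Anosov flows in dimension 3, arXiv:2301.00842.

[MH] G. B. Mindlin, X.-J. Hou, H. G. Solari, R. Gilmore, N. B. Tufillaro, Classification of strange attractors by integers, *Phys. Rev. Lett.* 64 (1990).

[MPP] C. A. Morales, M. J. Pacifico, E. R. Pujals, Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers, *Ann. of Math.* 160 (2004).

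[Si] C.-L. Simon, Linking numbers of modular knots, arXiv:2211.05957.

[WX] L. Wen, Z. Xia, $C^1$ connecting lemmas, *Trans. Amer. Math. Soc.* 352 (2000).

[Wi] R. F. Williams, The structure of Lorenz attractors, *Publ. Math. IHÉS* 50 (1979).
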